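\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The cube-root law of convective diffusion for bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the law of L\'ev\^eque, Levich, Lighthill and Acrivos, by which the
heat flux from a solid body into an incompressible flow is asymptotic to an
explicit multiple of the cube root of the P\'eclet number. The upper bound,
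with the sharp constant, holds for every smooth steady or time-periodic flow of
at most linear growth. The matching lower bound holds in any dimension when the
fluid that attaches to the body comes from upstream. For steady planar and
axisymmetric streams it holds also in the presence of closed wakes.
\end{abstract}

{\small keywords: convective diffusion, large P\'eclet number, ultraparabolic
boundary layer, separated flow}

\section{Introduction}

The rate at which a solid body gives heat or solute to a moving fluid is a basic
quantity in transport theory. According to a classical law, it grows like
$P^{1/3}$ when the P\'eclet number $P$ is large, with a constant determined by
the shear stress on the wall. The law is obtained by replacing the
advection-diffusion equation with a degenerate boundary layer equation. As far
as we know, this step has not been justified for a general body or for a flow
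that separates.

The simplest boundary layer equation is L\'ev\^eque's equation
$Y\p_xc=\p_Y^2c$ \cite{Leveque}. On a closed surface $\Sigma$ with wall shear
field $\tau$ it becomes
\begin{equation}\label{bl}
Y\,\tau\cdot\nabla_\Sigma c-\tfrac12Y^2(\dv\tau)\,\p_Yc=\p_Y^2c,\qquad Y>0,
\end{equation}
which is ultraparabolic when $\dim\Sigma\geq2$. Two difficulties arise. The
approximation breaks down where the layer leaves the wall. Moreover, the data
for \eqref{bl} depend on the whole flow, because heated fluid may come back to
the body.

The formal theory is well developed. Levich \cite{Levich} treated the sphere,
Lighthill \cite{Lighthill} planar flows, and Acrivos \cite{Acrivos} and Acrivos
and Goddard \cite{AG} planar and axisymmetric bodies. Three-dimensional formulas
were found by Stewart \cite{Stewart} and Batchelor \cite{B79}. Batchelor
\cite{B80} also argued that only the time average of an unsteady flow matters.
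Lawson \cite{Lawson} gives the formal derivation for an arbitrary body in a
periodic flow, excluding recirculating regions. A formal analysis of
recirculating flows along walls is found in \cite{TKMS}. When closed streamlines
surround the body, the flux is expected to stay bounded \cite{FA}.

The closest mathematical work known to us is that of Akhmetov
\cite{A98,A99,A00,A06}, who constructed matched asymptotic expansions in
symmetric configurations, such as the sphere, the cylinder and the axisymmetric
drop. The layers of width $P^{-1/2}$ in cellular flows were analysed rigorously
in \cite{NPR}.

We consider a bounded open set $B\subset\R^n$, $n\geq2$, with smooth boundary
$\Sigma$ and connected exterior $\Omega=\R^n\setminus\overline B$. Let $\nu$ be
the unit normal pointing into $\Omega$, and let $\T=\R/\mathbb Z$. For a
velocity field $u(t,x)$ put $D_t=\p_t+u\cdot\nabla$. The temperature solves
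\begin{equation}\label{eq}
D_tc=P^{-1}\Delta c\quad\hbox{in }\T\times\Omega,\qquad
c=1\quad\hbox{on }\T\times\Sigma .
\end{equation}
Steady flows are included as a special case. We use the following assumptions.

\medskip
$(H_1)$ $u\in C^\infty(\T\times\overline\Omega)$, $\dv u=0$, $u=0$ on $\Sigma$,
and $|u|\leq C(1+|x|)$.

\medskip
$(H_2)$ There are $\kappa>0$ and $b\in C^\infty(\T\times\overline\Omega)$,
positive on $\Sigma$, such that
$$
D_tb\geq\kappa\,(|\nabla b|^2+|\Delta b|)\quad\hbox{in }\{b\leq0\}.
$$

We call $H=\{b<-1\}$ the {\it upstream region}. A point $(t,x)$ is {\it fresh}
if the particle located at $x$ at time $t$ was in $H$ at some earlier time. If
$u\to e_1$ at infinity, one takes $b=x_1+R_0$ with $R_0$ large. If $u-Gx$ is
bounded and the matrix $G$ has a nontrivial stable subspace, one takes
$b=R_0-|\Pi x|$ where $|\Pi x|\geq R_0/2$. Here $\Pi$ is the spectral projection
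onto that subspace, which is given an adapted Euclidean norm.

Let $c_P$ be the increasing limit, as $R\to\infty$, of the periodic solutions of
\eqref{eq} in $\Omega\cap\{|x|<R\}$ that vanish for $|x|=R$. Then
$0\leq c_P\leq1$, and the convergence is smooth on compact subsets of
$\T\times\overline\Omega$. By the maximum principle, any solution of \eqref{eq}
that tends to zero at infinity equals $c_P$. The local flux and the Nusselt
number are
$$
j_P=-\p_\nu c_P|_\Sigma\geq0,\qquad \Nu(P)=\int_\T\int_\Sigma j_P\,dS\,dt .
$$

The mean wall shear $\tau(s)=\int_\T\p_\nu u(t,s)\,dt$ is a tangent vector field
on $\Sigma$. Let $\varphi_\sigma$ be its flow, and let
$J_\sigma(s)=\exp\int_0^\sigma\dv\tau(\varphi_r s)\,dr$ be the Jacobian of
$\varphi_\sigma$. Define
\begin{equation}\label{q}
g(s)=\Big(9\int_{-\infty}^0J_\sigma(s)^{3/2}\,d\sigma\Big)^{-1/3},\qquad
q=ag,\qquad a=\frac1{\Gamma(4/3)},
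\end{equation}
with $g=0$ where the integral diverges. Put
$F(\eta)=a\int_\eta^\infty e^{-r^3}dr$, so that $F(0)=1$. We say that {\it the
cube-root law holds} on an open set $\W\subset\Sigma$ if, as $P\to\infty$,
\begin{equation}\label{law}
\begin{aligned}
P^{-1/3}j_P&\to q&&\hbox{in }L^1(\T\times\W),\\
c_P(t,s+P^{-1/3}Y\nu(s))&\to F(Yg(s))&&\hbox{in }L^1(\T\times\W\times(0,M))
\end{aligned}
\end{equation}
for every $M$. For $\W=\Sigma$ this gives
$P^{-1/3}\Nu(P)\to\int_\Sigma q\,dS$.

An {\it attachment set} is a nonempty compact $\varphi$-invariant set
$\A\subset\Sigma$ of zero area which is asymptotically stable for the flow of
$-\tau$. Its {\it basin} is the open set of points $s$ such that
$\varphi_\sigma s\to\A$ as $\sigma\to-\infty$. Sources, repelling cycles and
repelling closed curves of zeros are examples. No hyperbolicity is required.

Our proof does not construct the solution near separation or in the wake. One
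explicit sub-solution gives both bounds. It touches $c_P$ on the wall, so it
bounds the flux from above. It also bounds from below the heat carried along the
wall, and a test function that decreases along the drift shows that this heat
must have come from the wall. Cut-off functions monotone along the drift were
paired with sub-solutions of ultraparabolic equations by Wang and Zhang
\cite[Section 3]{WZ}. For closed wakes we also use a streamline estimate due to
Heinze, see \cite[Lemma 2.1]{IKNR}.

The results are as follows.

\begin{thm}\label{T1}
Assume $(H_1)$. Then $P^{-1/3}j_P$ is uniformly bounded for large $P$, and
$$
\limsup_{P\to\infty}\ \max_{t\in\T}P^{-1/3}j_P(t,s)\leq q(s)
\qquad\hbox{for every }s\in\Sigma.
$$
In particular $\limsup_{P\to\infty}P^{-1/3}\Nu(P)\leq\int_\Sigma q\,dS$.
\end{thm}

\begin{thm}\label{T2}
Assume $(H_1)$ and $(H_2)$. Let $\A$ be an attachment set, and suppose that all
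points of $\T\times\Omega$ sufficiently close to $\T\times\A$ are fresh. Then
the cube-root law holds on the basin of $\A$. If the basin has full area, the
law holds on $\Sigma$, and
$$
\lim_{P\to\infty}\frac{\Nu(P)}{P^{1/3}}=\frac1{9^{1/3}\Gamma(4/3)}
\int_\Sigma\Big(\int_{-\infty}^0J_\sigma^{3/2}\,d\sigma\Big)^{-1/3}dS>0 .
$$
\end{thm}

In the next theorem no freshness is assumed. In the {\it planar case}, $n=2$ and
$\Sigma$ is a Jordan curve, and we put $D=\Omega$ and $\Lambda=\Sigma$. In the
{\it axisymmetric case}, $n=3$, the surface $\Sigma$ is obtained by rotating
about the $x_1$-axis an arc that joins two points of the axis (the poles), and
$u$ is axisymmetric without swirl. Then $\Lambda$ is this arc without its ends,
$r$ is the distance to the axis, and $D$ is the section of $\Omega$ by an open
meridian half-plane.

\begin{thm}\label{T3}
Let $u$ be a steady planar or axisymmetric flow satisfying $(H_1)$, with
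$u\to e_1$ at infinity. Suppose that the zeros of $u$ in $D$ are isolated, and
that $\tau$ has finitely many zeros on $\Lambda$ and changes direction at each
of them.

{\rm(i)} In the planar case, if a closed streamline surrounds $B$, then
$\sup_P\Nu(P)<\infty$. Otherwise the cube-root law holds on $\Sigma$.

{\rm(ii)} In the axisymmetric case the cube-root law holds on $\Sigma$.
\end{thm}

Here a closed streamline is a nonconstant periodic orbit of $u$.

\begin{rmk}\rm
Formula \eqref{q} contains the classical constants. On a family of trajectories
of $\tau$ labelled by a cross-section, write $dS=J_\sigma\,d\sigma\,dm$.
Integration in $\sigma$ gives
$$
\int q\,dS=\gamma\int\Big(\int_\R J_\sigma^{3/2}d\sigma\Big)^{2/3}dm,\qquad
\gamma=\frac{3}{2\cdot9^{1/3}\,\Gamma(4/3)}=0.8075\ldots,
$$
which is the formula of \cite{Stewart,Lawson}. In Theorem \ref{T3}, let $I_k$ be
the arcs of $\Lambda$ on which $\tau\neq0$. The limits in the planar and
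axisymmetric cases are respectively
$$
\gamma\sum_k\Big(\int_{I_k}|\tau|^{1/2}dl\Big)^{2/3},\qquad
2\pi\gamma\sum_k\Big(\int_{I_k}r^{3/2}|\tau|^{1/2}dl\Big)^{2/3}.
$$
Thus an arc covered by a closed eddy contributes exactly as if it were washed by
fresh fluid. For Stokes flow past the unit sphere one recovers Levich's value
$\Nu/4\pi\sim0.6245\ldots P^{1/3}$.
\end{rmk}

\begin{rmk}\rm
For $n=3$ the Morse--Smale fields are open and dense among tangent fields on
$\Sigma$ \cite{Peixoto}. For these, the sources and repelling cycles form an
attachment set whose basin has full area.

For a steady flow, freshness near a hyperbolic source $s_0$ is a condition on a
single streamline. Indeed, $s_0$ is a hyperbolic saddle of the field
$u/\operatorname{dist}(\cdot,\Sigma)$, with the one negative eigenvalue
$-\frac12\dv\tau(s_0)$; see \eqref{mat} below. One streamline ends at $s_0$, and
nearby streamlines follow it in backward time. The fresh set is open, so it is
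enough that this streamline comes from $H$.
\end{rmk}

We do not determine the limit for non-symmetric or unsteady flows whose
attachment sets are fed by recirculating fluid. For such flows Theorem \ref{T1}
still applies, and Theorem \ref{T2} applies on the basin of each attachment set
that is fed by fresh fluid.

\section{Some Preliminary Results}

We write $\e=P^{-1/3}$, $c=c_P$ and $j=j_P$. Constants $C$ do not depend on
$\e$. For functions and fields on $\Sigma$, the symbols $\nabla$ and $\dv$
denote the surface operators.

The first lemma removes the oscillating part of the wall shear by the usual
change of variables of averaging theory.

\begin{lemma}\label{coord}
Near $\Sigma$ there are coordinates $(s,y)\in\Sigma\times[0,\rho_0]$, depending
smoothly on $t\in\T$, in which
\begin{equation}\label{mat}
D_t=\p_t+y\,(\tau+yZ)\cdot\nabla_s+y^2\big(-\tfrac12\dv\tau+yz\big)\p_y ,
\end{equation}
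with a smooth tangent field $Z(t,s,y)$ and a smooth function $z(t,s,y)$. They
differ from the normal coordinates by $O(y)$ in $s$ and by $O(y^2)$ in $y$.
Moreover $dx=(1+O(y))\,dS\,dy$, and $\Delta$ is the sum of $(1+O(y))\p_y^2$ and
of terms with smooth coefficients containing at most one derivative in $y$.
\end{lemma}

\pf Start with normal coordinates, $x=s'+y'\nu(s')$. The volume element is
$m\,dS\,dy'$ with $m=1$ on $\Sigma$. Write $u=U+u_\nu\p_{y'}$, where
$U=y'\tau_t+O(y'^2)$ is tangent to $\Sigma$. Incompressibility reads
$\dv(mU)+\p_{y'}(mu_\nu)=0$. Hence
$$
u_\nu=-\tfrac12y'^2\dv\tau_t+O(y'^3).
$$
In particular $\tau_t=\p_\nu u(t,\cdot)$. Since $\tau$ is the mean of $\tau_t$,
there is a periodic tangent field $V$ with $\p_tV=\tau_t-\tau$. Put
$$
s=\exp_{s'}(-y'V(t,s')),\qquad y=y'+\tfrac12y'^2\dv V(t,s').
$$
For each $t$ this map fixes $\Sigma$ and has Jacobian one there, so it is a
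diffeomorphism near $\Sigma$. For $f\in C^\infty(\Sigma)$ we have
$f(s)=f(s')-y'V\cdot\nabla f(s')+y'^2R$ with $R$ smooth. Therefore
\begin{align*}
D_t[f(s)]&=y'(\tau_t-\p_tV)\cdot\nabla f(s')+O(y'^2)
=y\,\tau\cdot\nabla f(s)+O(y^2),\\
D_ty&=-\tfrac12y'^2\dv(\tau_t-\p_tV)(s')+O(y'^3)
=-\tfrac12y^2\dv\tau(s)+O(y^3).
\end{align*}
This is \eqref{mat}. The coefficient of $\p_y^2$ in $\Delta$ is
$|\nabla_xy|^2=1+O(y)$. \epf

From now on $(s,y)$ denote these coordinates. The function $g$ need not be
continuous, so we approximate it. For $L\geq1$ let
$$
h_L=9\int_{-L}^0J_\sigma^{3/2}\,d\sigma,\qquad g_L=h_L^{-1/3}.
$$
These functions are smooth and positive, and $g_L\downarrow g$ as
$L\to\infty$. By the chain rule for Jacobians,
$$
h_L(\varphi_rs)=9J_r(s)^{-3/2}\int_{r-L}^rJ_\sigma(s)^{3/2}d\sigma .
$$
Differentiation at $r=0$ gives
\begin{equation}\label{hL}
\tau\cdot\nabla h_L+\tfrac32h_L\dv\tau=9\,(1-J_{-L}^{3/2}),
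\end{equation}
or equivalently
\begin{equation}\label{gL}
\tau\cdot\nabla g_L-\tfrac12g_L\dv\tau=-3g_L^4+3g_L^4J_{-L}^{3/2}.
\end{equation}

We need the converse Lyapunov theorem of Wilson \cite{Wilson}, applied to the
flow of $-\tau$.

\begin{lemma}\label{lyap}
Let $\A$ be an attachment set with basin $\W$. There is a smooth function
$\ell:\W\to[0,\infty)$ with compact sublevel sets such that $\ell^{-1}(0)=\A$
and $\tau\cdot\nabla\ell>0$ on $\W\setminus\A$.
\end{lemma}

A {\it wall cut-off} is a function $\chi_0=\zeta(\ell)$, extended by zero to
$\Sigma$. Here $\zeta$ is smooth and, for some $0<\ell_1<\ell_2$, we have
$\zeta=1$ on $[0,\ell_1]$, $\zeta'<0$ on $(\ell_1,\ell_2)$ and $\zeta=0$ on
$[\ell_2,\infty)$. We always write
$$
w=-\tau\cdot\nabla\chi_0\geq0 .
$$
On $\{\ell_1\leq\ell\leq\ell_2\}$ the function $\tau\cdot\nabla\ell$ has a
positive minimum. So \eqref{mat} shows that
\begin{equation}\label{mono}
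D_t[\chi_0(s)]=y\,\zeta'(\ell)\,(\tau+yZ)\cdot\nabla\ell\leq0
\qquad\hbox{for all small }y .
\end{equation}

The following identity is the heat balance for the profile $F(Yg)$.

\begin{lemma}\label{balance}
For every wall cut-off,
$$
\int_\Sigma\int_0^\infty w\,Y F(Yg)\,dY\,dS=\int_\Sigma\chi_0\,q\,dS .
$$
In particular $\int_\W q\,dS>0$.
\end{lemma}

\pf We have $\int_0^\infty\eta F(\eta)\,d\eta=a/6$. Integrating by parts on
$\Sigma$ and using \eqref{hL},
$$
\int_\Sigma\int_0^\infty wYF(Yg_L)\,dY\,dS
=\frac a6\int_\Sigma\chi_0\dv(h_L^{2/3}\tau)\,dS
=a\int_\Sigma\chi_0\,g_L(1-J_{-L}^{3/2})\,dS .
$$
The derivative $\p_\sigma\log J_\sigma$ is bounded, so
$J_{-L}^{3/2}\leq Ch_L$. Thus $g_LJ_{-L}^{1/2}\leq C$ uniformly in $L\geq1$, and
$$
\int_\Sigma\chi_0\,g_LJ_{-L}^{3/2}\,dS\leq C\int_{\{\ell\leq\ell_2\}}J_{-L}\,dS
=C\,\mathrm{area}\big(\varphi_{-L}\{\ell\leq\ell_2\}\big).
$$
The last sets decrease to $\A$, which has zero area. Let $L\to\infty$, using
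monotone convergence on the left and $g_L\leq g_1$ on the right. The last
assertion follows because $w\not\equiv0$. \epf

\begin{lemma}\label{fresh}
Assume $(H_1)$ and $(H_2)$. Then $m_P:=\sup_Hc_P\to0$, and $c_P\to0$ uniformly
on compact sets of fresh points.
\end{lemma}

\pf Let $\kappa P\geq1$. By $(H_2)$, the function $e^{\kappa Pb}$ is a
super-solution in $\{b<0\}$, and it equals one where $b=0$. Comparison with the
solutions in truncated domains gives $c\leq e^{\kappa Pb}$ there. So
$m_P\leq e^{-\kappa P}$.

Let $K$ be a compact set of fresh points. The set $H$ is open and invariant
under the backward flow. Hence there is $T$ such that the backward flow for time
$T$ maps $K$ onto a compact set $K'\subset H$. Choose $f\in C_c^\infty(H)$ with
$0\leq f\leq1$ and $f=1$ on $K'$. Given $(t_0,x_0)\in K$, solve
$$
D_tv=0\quad\hbox{for }t_0-T\leq t\leq t_0,\qquad
v(t_0-T,\cdot)=1-f(t_0-T,\cdot).
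$$
Then $v=1$ on $\Sigma$ and for large $|x|$, and $v(t_0,x_0)=0$. Also
$|\Delta v|\leq C$ uniformly in $t_0$. The parabolic maximum principle gives
$c\leq v+m_P+C(t-t_0+T)/P$. So $c(t_0,x_0)\leq m_P+CT/P$. \epf

\section{Proof of Main Theorems}

We first construct the sub-solution. Lemma \ref{crit} then reduces the cube-root
law to the existence of a test function. The remaining lemmas provide this
function, first for open flows and then for closed wakes.

\begin{lemma}\label{sub}
Assume $(H_1)$. Given $L\geq1$ and $\theta>0$, for all small $\e$ we have
\begin{equation}\label{two}
\e j\leq(a+\theta)g_L\quad\hbox{on }\T\times\Sigma,\qquad
c\geq F(yg_L/\e)-\theta\quad\hbox{for }0\leq y\leq\rho_0 .
\end{equation}
\end{lemma}

\pf Let $G$ solve
$$
G''+3\eta^2G'=\delta\quad\hbox{on }[0,M],\qquad G(0)=1,\quad G(M)=0 .
$$
For $\delta=0$ the solution is $(F-F(M))/(1-F(M))$. Choosing first $M$ large and
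then $\delta>0$ small, we obtain
$$
F(M)\leq\theta,\qquad -G'(0)\leq a+\theta,\qquad
G'<0\ \hbox{ and }\ G\geq F-\theta\ \hbox{ on }[0,M].
$$
Put $Y=y/\e$, $\eta=Yg_L(s)$ and $\underline c=G(\eta)$ on the compact set
$\{0\leq\eta\leq M\}$. On this set $Y$ is bounded, and only differentiation in
$y$ produces a factor $\e^{-1}$. By Lemma \ref{coord},
$$
D_t\underline c=\e Y^2G'(\eta)\big(\tau\cdot\nabla g_L-\tfrac12g_L\dv\tau\big)
+O(\e^2),\qquad
\e^3\Delta\underline c=\e g_L^2G''(\eta)+O(\e^2).
$$
Now \eqref{gL} yields
\begin{align*}
\e^{-1}(D_t-\e^3\Delta)\underline c
&=-g_L^2(G''+3\eta^2G')+3g_L^4J_{-L}^{3/2}Y^2G'+O(\e)\\
&\leq-\delta g_L^2+O(\e)<0
\end{align*}
for small $\e$. Hence $c-\underline c$ has no interior minimum; recall that $t$
ranges over a circle. It vanishes for $\eta=0$ and is non-negative for $\eta=M$.
So $c\geq\underline c$, with equality on the wall. Comparing normal derivatives
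gives the first inequality in \eqref{two}. The second follows from
$G\geq F-\theta$ when $\eta\leq M$, and from $F(M)\leq\theta$ when $\eta>M$.
\epf

Write $c^\e(t,s,Y)$ for the value of $c$ at the point with coordinates
$(s,\e Y)$. Letting $\theta\to0$ and $L\to\infty$ in \eqref{two}, we get at
every point
\begin{equation}\label{onesided}
0\leq\e j\leq C,\qquad \limsup_{\e\to0}\max_t\e j\leq q,\qquad
\liminf_{\e\to0}c^\e\geq F(Yg).
\end{equation}

\begin{lemma}\label{crit}
Assume $(H_1)$, and let $\A$ be an attachment set with basin $\W$. Suppose that
for every wall cut-off $\chi_0$ there is a non-negative
$\chi\in C_c^\infty(\T\times\overline\Omega)$, equal to $\chi_0(s)$ near
$\Sigma$, such that
\begin{equation}\label{cold}
c_P\to0\quad\hbox{uniformly on }\{D_t\chi>0\}.
\end{equation}
Then the cube-root law holds on $\W$.
\end{lemma}

\pf Fix $\theta>0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on
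$(-\infty,\theta]$, $0\leq\Phi'\leq1$ and $\Phi(r)\geq r-2\theta$. Then
$v=\Phi(c)$ satisfies $0\leq v\leq1$ and $D_tv\leq\e^3\Delta v$. Multiply by
$\chi$ and integrate over $\T\times\Omega$. By $(H_1)$ and Green's formula,
\begin{equation}\label{test}
\begin{aligned}
-\iint vD_t\chi
&\leq\e^3\iint v\Delta\chi
+\e^3\iint_{\T\times\Sigma}\big(\Phi'(1)\chi_0\,j+\Phi(1)\p_\nu\chi\big)\\
&\leq\e^3\iint_{\T\times\Sigma}\chi_0\,j+C\e^3 .
\end{aligned}
\end{equation}
For small $\e$, \eqref{cold} shows that $v=0$ wherever $D_t\chi>0$. So
$-vD_t\chi\geq0$ everywhere, and we may restrict the integral on the left to
$\{y\leq M\e\}$ for any fixed $M$. In this layer
$$
-D_t\chi=\e Yw+O(\e^2),\qquad dx=\e(1+O(\e))\,dS\,dY .
$$
Divide \eqref{test} by $\e^2$. Since $v\geq c-2\theta$ and $\theta$ is
arbitrary, we obtain, with $E_M=\T\times\Sigma\times(0,M)$,
\begin{equation}\label{key}
\int_{E_M}wYc^\e\leq\iint_{\T\times\Sigma}\chi_0\,\e j+o(1).
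\end{equation}

By \eqref{onesided} and Fatou's lemma, the lower limit of the left side is at
least $\int_{E_M}wYF(Yg)$. Let $M\to\infty$ and apply Lemma \ref{balance}. This
gives
$$
\liminf_{\e\to0}\iint\chi_0\,\e j\geq\int_\Sigma\chi_0\,q\,dS .
$$
On the other hand, $(\e j-q)_+\to0$ in $L^1$ by \eqref{onesided} and dominated
convergence. Therefore $\iint\chi_0|\e j-q|\to0$. The sets $\{\chi_0=1\}$
exhaust $\W$, and $\e j$ is bounded. This proves the first line of \eqref{law}.

Returning to \eqref{key} and using Lemma \ref{balance} again, we find
$$
\limsup_{\e\to0}\int_{E_M}wY\big(c^\e-F(Yg)\big)
\leq\int_\Sigma\int_M^\infty wYF(Yg)\,dY\,dS .
$$
The negative part of $c^\e-F(Yg)$ tends to zero boundedly, so the same estimate
holds with $|c^\e-F(Yg)|$ on the left. Its left side then increases with $M$,
while its right side tends to zero. So the left side vanishes for each $M$. The
sets $\{w>0\}$ exhaust $\W\setminus\A$, and hence $c^\e\to F(Yg)$ in
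$L^1(\T\times\W\times(0,M))$.

Finally, in the variables $(s,Y)$ the passage to normal coordinates tends to the
identity, and its Jacobian tends to one, uniformly for bounded $Y$. Composition
with such maps preserves local $L^1$ limits, as one sees by approximating the
limit by continuous functions. This proves the second line of \eqref{law}. \epf

For small $\rho$, let $\beta(y)$ be smooth, with $0\leq\beta\leq1$, $\beta=1$
for $y\leq\rho/2$ and $\beta=0$ for $y\geq\rho$. Put
$\chi_1=\chi_0(s)\beta(y)$. By \eqref{mono},
\begin{equation}\label{bad}
\{D_t\chi_1>0\}\subset K_\rho:=\{t\in\T,\ \ell(s)\leq\ell_2,\
\rho/2\leq y\leq\rho\},
\end{equation}
and $K_\rho$ is a compact subset of $\T\times\Omega$.

\begin{lemma}\label{collar}
Under the assumptions of Theorem \ref{T2}, all points of $K_\rho$ are fresh if
$\rho$ is small enough.
\end{lemma}

\pf Choose $\ell_0\in(0,\ell_2)$ and $\rho_1>0$ so that all points with
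$\ell\leq\ell_0$ and $0<y\leq\rho_1$ are fresh. By \eqref{mat}, after decreasing
$\rho_1$ there is $k>0$ such that
$$
D_t\ell\geq ky,\qquad |D_t\log y|\leq Cy\qquad
\hbox{for }\ell_0\leq\ell\leq\ell_2,\quad 0<y\leq\rho_1 .
$$
Take $\rho<\rho_1e^{-C\ell_2/k}$, and follow a particle backward from a point of
$K_\rho$ with $\ell>\ell_0$. As long as it stays in the above region, $\ell$
decreases and $\log y$ changes by at most $C\ell_2/k$. So $y$ stays below
$\rho_1$ and bounded away from zero. The particle therefore reaches
$\ell=\ell_0$ in finite time, at a fresh point. \epf

We now turn to closed wakes. In the next two lemmas $u$ is as in Theorem
\ref{T3}. By uniqueness in the truncated domains, $c$ is independent of $t$ and
has the symmetry of $u$. Fix $R_0$ so that $\overline B\subset\{|x|<R_0\}$ and
$u_1\geq1/2$ for $|x|\geq R_0$. Then $(H_2)$ holds with $b=x_1+R_0$, and
$H=\{x_1<-R_0-1\}$.

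\begin{lemma}\label{energy}
For every $R$ and all small $\e$,
$$
\int_\Omega|\nabla c|^2\leq\Nu\leq C\e^{-1},\qquad
\int_{\Omega\cap\{|x|<R\}}|u\cdot\nabla c|^2\leq C_R\,\e^2 .
$$
\end{lemma}

\pf For the solution in a truncated domain, the Dirichlet integral equals the
flux through $\Sigma$. Fatou's lemma and \eqref{onesided} give the first
estimate.

For the second, take a smooth compactly supported $\phi$ equal to one for
$|x|\leq R$, and multiply the equation by $\phi^2u\cdot\nabla c$. There are no
boundary terms, because $u=0$ on $\Sigma$. Thus
\begin{multline*}
\int\phi^2|u\cdot\nabla c|^2
=-\e^3\int\Big(\phi^2\sum_{i,k}\p_iu_k\,\p_ic\,\p_kc
+(\nabla\phi^2\cdot\nabla c)(u\cdot\nabla c)\\
-\tfrac12(u\cdot\nabla\phi^2)|\nabla c|^2\Big).
\end{multline*}
The right side is at most $C_R\,\e^3\int|\nabla c|^2$. \epf

\begin{lemma}\label{wake}
In the planar case assume that no closed streamline surrounds $B$. Then, in both
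cases, $c_P\to0$ uniformly on compact subsets of $D$.
\end{lemma}

\pf Let $\psi$ be the stream function, normalized to vanish on $\p D$. Thus
$|\nabla\psi|=|u|$ in the planar case, and $|\nabla\psi|=r|u|$ in the
axisymmetric case.

{\it Step 1. Level curves.} Let $\la\neq0$ be a regular value of $\psi$. Each
component of $\{\psi=\la\}$ is a streamline, and it is either a Jordan curve or
a properly embedded line in the plane.

The interior of such a Jordan curve lies in $D$. In the planar case this is the
assumption. In the axisymmetric case it holds because the section of the body is
attached to the axis. A properly embedded line, followed backward, eventually
stays in $\{|x|>R_0\}$, and therefore enters $H$.

Fix a point of $D$ where $u\neq0$. Near it choose a function $\xi$ such that
$(\xi,\psi)$ maps a compact neighbourhood $Q\subset D$ diffeomorphically onto
$[-2,2]\times[\la_-,\la_+]$, with the given point at the centre.

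Take $R_1>R_0+1$ with $Q\subset\{|x|<R_1\}$. Outside this ball, $x_1$ decreases
at rate at least $1/2$ along backward trajectories. So an excursion from the
ball returns to it or reaches $H$ within time $4R_1$. Since $u$ is bounded,
there is $R>R_1$ such that every backward trajectory from $Q$ stays in
$\{|x|<R\}$ until it has entered $H$. A closed streamline never enters $H$, so
those that meet $Q$ lie in $\{|x|<R\}$.

{\it Step 2. Levels on which $c$ is almost constant.} Let $\mathcal V(\la)$ be
the integral over $\{\psi=\la\}\cap\{|x|<R\}$ of the absolute value of the
derivative of $c$ along the curve. Put
$$
\mu(h)=\sup_{|I|\leq h}\big|\{x\in\Omega:\ |x|<R,\ \psi(x)\in I\}\big|,
$$
where $I$ ranges over intervals. The level sets of $\psi$ have measure zero,
since the zeros of $u$ in $D$ are isolated. Hence $\mu(h)\to0$ as $h\to0$. By the
coarea formula and Lemma \ref{energy},
$$
\int_I\mathcal V(\la)\,d\la\leq\int_{\{\psi\in I,\,|x|<R\}}|u\cdot\nabla c|\,dx
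\leq C\e\,\mu(|I|)^{1/2}.
$$

Fix $\delta>0$, and divide $[\la_-,\la_+]$ into intervals with lengths between
$\delta\e$ and $2\delta\e$. By Sard's theorem and Chebyshev's inequality, the
interior of each interval contains a regular value $\la_i\neq0$ with
\begin{equation}\label{along}
\mathcal V(\la_i)\leq\omega_\e:=C\delta^{-1}\mu(2\delta\e)^{1/2}.
\end{equation}
For fixed $\delta$ we have $\omega_\e\to0$. Number the values so that
$\la_1<\dots<\la_N$. Then $\la_{i+1}-\la_i\leq4\delta\e$.

Let $S_i=Q\cap\{\psi=\la_i\}$, let $\Gamma_i$ be the streamline that contains
$S_i$, and let $c_i$ be the value of $c$ at $(\xi,\psi)=(0,\la_i)$. By
\eqref{along}, $|c-c_i|\leq\omega_\e$ on $S_i$.

{\it Step 3. Neighbouring levels.} By Lemma \ref{energy},
$$
\int_{-2}^2\int_{\la_i}^{\la_{i+1}}|\p_\psi c|\,d\psi\,d\xi
\leq C(\delta\e)^{1/2}\|\nabla c\|_{L^2(\Omega)}\leq C\delta^{1/2},
$$
with $C$ independent of $\delta$. So there are $\xi_i^-\in(-2,-1)$ and
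$\xi_i^+\in(1,2)$ such that $c$ varies by at most $C\delta^{1/2}$ on each of the
segments $\{\xi_i^\pm\}\times[\la_i,\la_{i+1}]$. The maximum principle in the
rectangle between them gives
\begin{equation}\label{across}
\operatorname*{osc}_{[-1,1]\times[\la_i,\la_{i+1}]}c
\leq C(\delta^{1/2}+\omega_\e).
\end{equation}

{\it Step 4. The errors do not accumulate.} If $\Gamma_i$ is not closed, Step 1
and \eqref{along} give $0\leq c_i\leq m_P+\omega_\e$.

If $\Gamma_i$ is closed, then $|c-c_i|\leq\omega_\e$ on $\Gamma_i$, and by the
maximum principle also in its interior. Since $\Gamma_i\cap Q=S_i$, this
interior contains exactly one of the connected sets $Q\cap\{\psi<\la_i\}$ and
$Q\cap\{\psi>\la_i\}$. Call $i$ a lower index in the first case and an upper
index in the second.

Let $p$ be the largest lower index, or $0$ if there is none. Let $p'$ be the
smallest upper index, or $N+1$ if there is none. Then
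\begin{align*}
|c_i-c_p|&\leq\omega_\e&&\hbox{for }i\leq p,\\
0\leq c_i&\leq m_P+\omega_\e&&\hbox{for }p<i<p',\\
|c_i-c_{p'}|&\leq\omega_\e&&\hbox{for }i\geq p'.
\end{align*}
Thus the indices split into at most three consecutive blocks, on each of which
$c_i$ varies by at most $m_P+2\omega_\e$. We need \eqref{across} at most twice
to pass between blocks, and once more to compare $c$ at any point with a
neighbouring $c_i$. On a fixed smaller box $Q'$ around the given point, it
follows that
$$
\limsup_{\e\to0}\ \operatorname*{osc}_{Q'}c\leq C\delta^{1/2}.
$$
As $\delta$ is arbitrary, the oscillation of $c$ on $Q'$ tends to zero.

{\it Step 5. Conclusion.} The set $D\cap\{u\neq0\}$ is connected, because it is
a plane domain with a discrete closed subset removed. It meets $H$, where
$c\to0$ by Lemma \ref{fresh}. Using finite chains of boxes, we see that $c\to0$
locally uniformly in this set. The maximum principle on small discs extends the
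convergence across the zeros of $u$. \epf

\noindent{\bf Proof of Theorem \ref{T1}.} The first two assertions are contained
in \eqref{onesided}. The last follows from them by Fatou's lemma. \epf

\noindent{\bf Proof of Theorem \ref{T2}.} Given a wall cut-off, take
$\chi=\chi_1$ with $\rho$ small. By \eqref{bad} and Lemmas \ref{collar} and
\ref{fresh}, condition \eqref{cold} holds. Lemma \ref{crit} gives the law on the
basin. If the basin has full area, this is the law on $\Sigma$. The limit is
positive by Lemma \ref{balance}. \epf

\noindent{\bf Proof of Theorem \ref{T3}.} (i) Suppose that a closed streamline
surrounds $B$. A neighbourhood of it is foliated by closed streamlines. Hence
there is a smooth compactly supported $f$, equal to one near $\Sigma$, with
$u\cdot\nabla f=0$. Testing the equation with this first integral, and using
Lemma \ref{energy}, we get
$$
\Nu=\int_\Omega\nabla f\cdot\nabla c\leq\|\nabla f\|_{L^2}\,\Nu^{1/2}.
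$$
The inequality $\int|\nabla c|^2\leq\Nu$ holds for every $P$, so
$\Nu\leq\|\nabla f\|_{L^2}^2$ for all $P$.

Suppose that there is no such streamline. Then $\tau$ has a zero, since
otherwise the level curves of $\psi$ near the wall would surround $B$. The zeros
of $\tau$ are alternately repelling and attracting. The repelling ones form an
attachment set, whose basin is $\Sigma$ minus a finite set. By \eqref{bad} and
Lemma \ref{wake}, the function $\chi=\chi_1$ satisfies \eqref{cold}. Lemma
\ref{crit} applies.

(ii) Let $\A$ be the union of the repelling circles of zeros and the repelling
poles. It is an attachment set, and its basin omits only the attracting circles
and poles. Lemma \ref{wake} gives no information on the axis, so we modify
$\chi_1$ there.

For small $r_0$, the set $\overline\Omega\cap\{r<r_0\}$ has two components, one
for each pole. Let $N_0$ be the union of those whose pole belongs to $\A$. Take
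$r_0$ so small that $\chi_0=1$ near $\overline{N_0}\cap\Sigma$. Choose
$R_2>R_0+2$ so that $\chi_1$ is supported in $\{|x|<R_2\}$. Take smooth
compactly supported functions $f_1(x_1)$ and $f_2(r)$, with values in $[0,1]$,
such that
\begin{gather*}
f_1=1\hbox{ on }[-R_2,R_2],\qquad f_1'\leq0\hbox{ on }[0,\infty),\\
f_2=1\hbox{ near }0,\qquad f_2=0\hbox{ for }r\geq r_0/2 .
\end{gather*}
Define
$$
\chi=\chi_1+(1-\chi_1)\,f_1f_2\,\mathbf 1_{N_0}.
$$
This function is smooth, non-negative and compactly supported. Near $\Sigma$ it
equals $\chi_0(s)$, and there $u\cdot\nabla\chi\leq0$ by \eqref{mono}.

Near the half-axis that starts from an attracting pole, $\chi=0$. Near the
half-axis that starts from a repelling pole, $\chi=f_1(x_1)$, and
$u\cdot\nabla\chi=u_1f_1'\leq0$ unless $x_1\leq-R_2$. So the closure of
$\{u\cdot\nabla\chi>0\}$ is a compact subset of $(\Omega\cap\{r>0\})\cup H$. On
this compact set $c\to0$ uniformly, by Lemmas \ref{wake} and \ref{fresh}. Thus
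\eqref{cold} holds, and Lemma \ref{crit} completes the proof. \epf

\end{document}
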